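\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\nat}{\mathbb N}
\newcommand{\dist}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Cert}{\mathcal C}
\newcommand{\Act}{\mathsf A}
\newcommand{\val}{\mathit{val}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\diam}{\mathit{diam}}
\newcommand{\spread}{\mathit{sp}}
\newcommand{\gap}{\mathit{gap}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\let\epsilon\varepsilon
\let\phi\varphi

\title{Approximating Synchronization in\\ Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
In a concurrent stochastic game two players choose their actions simultaneously, and a pair of strategies determines a sequence of probability distributions over the states. The \emph{synchronizing value} is the probability mass that the first player can guarantee to have in a target at a single step, where the step is unbounded and may depend on the opponent's strategy. Comparing this value exactly with a rational is as hard as the Positivity problem, already for Markov chains. We prove that it can be computed to any precision in every concurrent stochastic game. More precisely:
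(a)~the value and $\epsilon$-optimal strategies are computable, and the value can be approximated in polynomial time when the numbers of states and actions and the precision are fixed;
(b)~in every finite zero-sum stochastic game, the upper and lower limits of the value under arbitrary vanishing stage weights, which can differ, are computable;
(c)~as a tool, we show that up to a fixed period every perturbed orbit of a sup-norm nonexpansive map has length at most a constant times the sum of its diameter and its total perturbation.
\end{abstract}

\section{Introduction}

A finite stochastic system can be read as a description of a large population of identical processes. Its behaviour is then the sequence of distributions that says which fraction of the population is in each state at each step~\cite{KVAK10,AGV18}. The basic control task in this semantics is \emph{synchronization}: to have as much of the population as possible in a target at the same moment.

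Doyen, Massart and Shirmohammadi~\cite{DMS14,DMS19} studied this task for Markov decision processes (MDPs). They showed that it is PSPACE-complete to decide whether the mass in the target can be made equal to~$1$, or arbitrarily close to~$1$. Doyen~\cite{Doy23} added an adversary, and solved the sure and almost-sure problems for turn-based games. These results are qualitative, and do not say how much mass can be synchronized when the answer is less than~$1$.

That question has obstacles on two sides. First, deciding whether the mass ever exceeds a given rational is as hard as the Positivity problem for linear recurrences, even without any player~\cite{AAOW15}. Algorithms were recently announced for the Skolem problem and for Positivity of simple recurrences~\cite{Sk26,Bac26}, but they do not cover Positivity in general. Approximation is the natural way around this obstacle. It is possible for Markov chains~\cite{AAGT15}, and was proposed as a problem for MDPs in~\cite{DMS19}. Second, if the controller must apply the same action to all processes, then even approximation is undecidable~\cite{MHC03}.

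We solve the approximation problem for \emph{concurrent} stochastic games~\cite{Sha53}, which contain MDPs and turn-based games as special cases (Table~\ref{tab}). Let $\G^{\alpha,\beta}_n(T)$ be the probability of being in the set $T$ after $n$ steps under strategies $\alpha$ and $\beta$. We show that
\[
\sup_\alpha\ \inf_\beta\ \sup_{n}\ \G^{\alpha,\beta}_n(T)
\]
can be computed to any precision (Theorem~\ref{thm:main}). The same holds if the mass must gather in a single state of $T$, or if it is averaged over several steps.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
\hline
\ Model & \ Eventual synchronization\\
\hline
\ MDPs & \ sure, almost-sure, limit-sure: PSPACE-complete~\cite{DMS14}\ \\
\ Turn-based games\ \ & \ sure, almost-sure: PSPACE-complete~\cite{Doy23}\\
\ Concurrent games & \ value computable to any precision (Theorem~\ref{thm:main})\\
\hline
\end{tabular}
\smallskip
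\caption{Each model contains the ones above it.}\label{tab}
\end{table}

Concurrency is the main difficulty. The synchronizing player cannot in general aim at one step, since the opponent would spoil that step. She has to spread her effort over many steps, so the problem is to choose the best \emph{weights} for the steps. This choice does not depend on the state, like the choice of an input word for a probabilistic automaton. In an MDP all slowly varying weights give almost the same value~\cite{RV17}. Ziliotto~\cite{Zil16} showed that this fails with simultaneous moves. He gave a four-state game with long-run average value $\frac12$ whose value tends to~$1$ when the weight is placed on $n^3$ bursts of $n$ steps, separated by pauses of $n^5$ steps. Thus the optimum may depend on several interacting time scales. The algorithms for long-run average and parity objectives (see~\cite{CMH08}, and~\cite{CSG26} for a recent polynomial-time one) do not perform this optimization. As a by-product, we can compute the upper and lower limits of the value under vanishing weights in any finite stochastic game (Corollary~\ref{cor}).

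The proof has two parts that may be useful elsewhere. Section~\ref{sec:orbits} shows that backward induction moves the value vector along a path of bounded length, whatever the weights are. This is a general fact about perturbed orbits of nonexpansive maps. It is related to the rectifiability of self-contracted curves~\cite{ST17}, and we borrow from Zolotov's proof of that result~\cite{Zol18} the plan of extracting a large configuration without aligned triples. Section~\ref{sec:event} shows that any backward induction of bounded length is approximated by a certificate of bounded size, in which repetition counts are real parameters. The best such certificate is found by deciding sentences over the reals, a method that entered stochastic games with Bewley and Kohlberg~\cite{BK76}.

Our result is one of computability: we give no useful bound on the running time in terms of the number of states. Whether the value of a concurrent game is \emph{exactly} $1$ is a question that we do not decide.

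\section{Concurrent Games and Synchronization}\label{sec:def}

We write $\dist(S)$ for the set of probability distributions on a finite set $S$, and $x\cdot y$ for the scalar product. The norm $\norm{\cdot}$ is always the sup norm, and vectors are ordered componentwise. For a vector $x$, a real $c$ and a function $\phi:\R\to\R$, the vectors $x+c$ and $\phi(x)$ are computed entry by entry.

\subsection{Concurrent games}

A \emph{concurrent stochastic game} $\G=\langle Q,\Act,\delta\rangle$ has a finite set $Q$ of states, a finite set $\Act$ of actions, and a transition function $\delta:Q\times\Act\times\Act\to\dist(Q)$ with rational probabilities. We let $d=|Q|$. The first state is drawn from a rational distribution $\mu_0$. In state $q$, players~1 and~2 independently choose actions $a$ and $b$, and the next state is drawn from $\delta(q,a,b)$. The game is turn-based if in each state only one player's action matters, and it is an MDP if this player is always player~1.

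A \emph{strategy} maps each finite history of states and action pairs to a distribution over $\Act$. We use $\alpha$ for strategies of player~1 and $\beta$ for those of player~2.

\subsection{Symbolic semantics}

Let $\G^{\alpha,\beta}_n\in\dist(Q)$ be the distribution of the state after $n$ steps. A \emph{target function} has the form
\[
f(X)=\max_{1\le i\le m} h_i\cdot X,\qquad h_1,\dots,h_m\in([0,1]\cap\mathbb Q)^Q .
\]
This covers both functions of~\cite{DMS14}: the total mass $\sum_{q\in T}X(q)$ and the largest mass $\max_{q\in T}X(q)$ in a set $T$. The \emph{synchronizing value} is
\[
\val=\sup_\alpha\ \inf_\beta\ \sup_{n\in\nat}\ f(\G^{\alpha,\beta}_n).
\]
The order of the quantifiers is that of~\cite{Doy23}. For an MDP, $\val=1$ is the limit-sure eventually synchronizing condition of~\cite{DMS14}.

The step $n$ cannot be chosen before $\beta$. Take four states, starting in $q_0$. From $q_0$ and from $q_1$, player~2 moves to $q_1$ or to $q_2$. The state $q_2$ leads to the absorbing state $q_3$. Let $f$ be the mass in $\{q_1,q_3\}$. Player~2 can make $f$ equal to $0$ at any one step. But the probabilities of being in $q_2$ at the different steps sum to at most $1$, so $\val=1$.

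\subsection{Decision problems}

The \emph{approximation problem} is to compute, from $\G$, $\mu_0$, $f$ and a rational $\epsilon>0$, a rational within $\epsilon$ of $\val$. We first restate it in terms of games of finite duration.

An \emph{evaluation} is a finitely supported probability distribution $\theta$ on $\nat\times\{1,\dots,m\}$. Its \emph{mesh} is $\max_n\sum_i\theta(n,i)$. For $0<\omega\le1$ let
\[
v_\theta=\sup_\alpha\inf_\beta\sum_{n,i}\theta(n,i)\;h_i\cdot\G^{\alpha,\beta}_n,
\qquad
\val_\omega=\sup\{v_\theta\mid \theta\text{ has mesh}\le\omega\},
\]
and let $\val_0=\inf_{\omega>0}\val_\omega$.

\begin{lemma}\label{lem:minimax}
For every integer $j\ge1$,
\[
\val_{1/j}=\sup_\alpha\ \inf_\beta\ \sup_{n_1<\dots<n_j}\ \frac1j\sum_{\ell=1}^j f(\G^{\alpha,\beta}_{n_\ell}).
\]
In particular $\val=\val_1$.
\end{lemma}

\begin{proof}
Fix $\alpha$, and let $Y$ be the set of families $y=(h_i\cdot\G^{\alpha,\beta}_n)_{n,i}$ as $\beta$ varies. In the product topology, $Y$ is a continuous image of the compact set of strategies. It is convex, because a lottery between two strategies is equivalent to a strategy~\cite{Kuhn53}. The evaluations of mesh at most $1/j$ form a convex set $\Theta$, and the inner supremum in the statement equals $\sup_{\theta\in\Theta}\theta\cdot y$. The function $\theta\cdot y$ is affine in each argument and continuous in $y$. By the minimax theorem of Kneser and Fan (see~\cite{Sion58}), $\inf_Y\sup_\Theta\theta\cdot y=\sup_\Theta\inf_Y\theta\cdot y$. Now take the supremum over $\alpha$. \qed
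\end{proof}

It is convenient to let player~1 minimize the costs $g_i=1-h_i\in[0,1]^Q$. The \emph{Shapley operator} $\Psi:\R^Q\to\R^Q$ is
\[
\Psi(x)(q)=\min_{u\in\dist(\Act)}\ \max_{b\in\Act}\ \sum_{a\in\Act}u(a)\;\delta(q,a,b)\cdot x .
\]
It is monotone, and $\Psi(\lambda x+c)=\lambda\Psi(x)+c$ for all reals $\lambda\ge0$ and $c$. Hence it is \emph{nonexpansive}: $\norm{\Psi(x)-\Psi(y)}\le\norm{x-y}$. If $\theta$ is supported on the steps $0,\dots,N$ and $c_n=\sum_i\theta(n,i)g_i$, then backward induction~\cite{Sha53} gives
\begin{equation}\label{eq:backward}
1-v_\theta=\mu_0\cdot\bigl(c_0+\Psi(c_1+\Psi(\cdots+\Psi(c_N)\cdots))\bigr),
\end{equation}
together with an optimal strategy that depends only on the step and the current state. Enumerating evaluations therefore gives lower bounds that converge to $\val$. The problem is to obtain upper bounds.

\section{Orbits of Nonexpansive Maps}\label{sec:orbits}

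In this section $\Psi$ is any nonexpansive self-map of $\R^d$. We use the following known result.

\begin{proposition}[\cite{Nus90,LS05}; see also {\cite[Chapter~4]{LN12}}]\label{prop:period}
Every bounded orbit of a nonexpansive self-map of $\R^d$ converges to a periodic orbit, whose period is at most $\max_k2^k\binom dk\le3^d$.
\end{proposition}

From now on let $p=(3^d)!$ and $F=\Psi^p$. We begin with two facts on exact orbits.

\begin{lemma}\label{lem:exact}
Write $D_T$ for the diameter of $\{x,Fx,\dots,F^Tx\}$.
\begin{enumerate}
\item[(a)] From $d$ and a rational $\gamma>0$ one can compute an integer $K\ge1$ such that $\norm{F^{T+\ell}x-F^Tx}\le\gamma D_T$ for all $\Psi$, $x$, $T$ and all $0\le\ell\le T/K$.
\item[(b)] From $d$ one can compute $C\ge1$ such that $D_T\le C\norm{F^Tx-x}$ for all $\Psi$, $x$, $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a finite or infinite sequence $(y_a)$ in $\R^d$ \emph{admissible} if $\norm{y_{a+1}-y_{b+1}}\le\norm{y_a-y_b}$ whenever these terms are defined. The map $y_a\mapsto y_{a+1}$ then extends, one coordinate at a time, to a nonexpansive self-map of $\R^d$. So admissible sequences are the same as orbits and their initial segments.

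(a) The admissible sequences $y_0,\dots,y_{p^2}$ form a finite union of polyhedral cones. By Hoffman's error bound for linear systems~\cite{Hof52}, each such sequence is within distance $O(\norm{y_{p^2}-y_0})$ of an admissible sequence with $y_{p^2}=y_0$. The latter satisfies $y_p=y_0$ by Proposition~\ref{prop:period}. Hence there is a constant $H>0$ such that all admissible sequences satisfy
\begin{equation}\label{eq:hoffman}
\norm{y_p-y_0}\le H\norm{y_{p^2}-y_0}.
\end{equation}
We claim that for some $K$, every admissible sequence $y_0,\dots,y_{pK}$ satisfies
\begin{equation}\label{eq:regular}
\norm{y_{pK}-y_{pK-p}}\le\gamma\cdot\diam\{y_0,y_p,\dots,y_{pK}\}.
\end{equation}
Otherwise take a counterexample for each $K$, put $u_i=y_{pi}$, and normalize it so that $u_0=0$ and the $u_i$ have diameter $1$. The sequence $(u_i)$ is admissible, so $\norm{u_{i+1}-u_i}$ is nonincreasing and exceeds $\gamma$ for all $i<K$. By~\eqref{eq:hoffman}, $\norm{u_{i+p}-u_i}>\gamma/H$ for $i\le K-p$. A pointwise limit as $K\to\infty$ is a bounded infinite orbit with $\norm{u_{i+p}-u_i}\ge\gamma/H$ for all $i$. This contradicts Proposition~\ref{prop:period}.

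For a given $K$ the claim is a sentence of linear real arithmetic, so a suitable $K$ can be found by search. Applying~\eqref{eq:regular} to $y_j=\Psi^{\ell j}(F^{T-K\ell}x)$ gives $\norm{F^Tx-F^{T-\ell}x}\le\gamma D_T$. It remains to apply $F^\ell$ to both points.

(b) By nonexpansiveness, $D_T=\max_{\ell\le T}\norm{F^\ell x-x}$. Let $r=\norm{F^Tx-x}$ and take $K$ from (a) for $\gamma=\frac12$. We have $\norm{F^{iT}x-x}\le ir$, hence $D_{KT}\le D_T+Kr$. For $\ell\le T$,
\[
\norm{F^\ell x-x}\le\norm{F^{KT+\ell}x-F^{KT}x}+2Kr\le\tfrac12(D_T+Kr)+2Kr .
\]
Thus $D_T\le5Kr$. \qed
\end{proof}

\begin{lemma}\label{lem:fix}
Let $h\ge1$ be an integer. If $\norm{F^\ell y-y}\le R$ for all $\ell\le h$, then some $z$ satisfies $\norm{z-y}\le4R$ and $\norm{Fz-z}\le4R/h$.
\end{lemma}

\begin{proof}
By the contraction principle there is $z$ with $z=(y+hFz)/(h+1)$, that is, $Fz-z=(z-y)/h$. The numbers $a_\ell=\norm{z-F^\ell y}$ satisfy $a_{\ell+1}\le(R+ha_\ell)/(h+1)$ for $\ell<h$. As $(h/(h+1))^h\le\frac12$, we get $a_h\le R+a_0/2$. Since $a_0\le a_h+R$, it follows that $a_0\le4R$. \qed
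\end{proof}

Now let $x_0,\dots,x_N$ be any sequence in $\R^d$, and put $e_n=\norm{x_{n+1}-Fx_n}$. For an interval of indices $I=[a,b]$, let $\Var(I)=\sum_{a\le n<b}\norm{x_{n+1}-x_n}$, and let $\diam(I)$ be the diameter of $\{x_a,\dots,x_b\}$. Cutting an interval always means cutting it into subintervals that share their endpoints.

\begin{theorem}\label{thm:length}
From $d$ one can compute a number $B$ such that, for every nonexpansive $\Psi$ and every sequence $x_0,\dots,x_N$,
\[
\Var([0,N])\le B\Bigl(\diam([0,N])+\sum_{n<N}e_n\Bigr).
\]
\end{theorem}

\begin{proof}
Take $C$ from Lemma~\ref{lem:exact}(b), let $\kappa=1/(80C)$, and take $K$ from Lemma~\ref{lem:exact}(a) for $\gamma=\kappa/8$. Let $M=4^d+1$ and $\Lambda_M=1$. For $j=M,\dots,1$ let
\[
L_j=2(2K+3)\Lambda_j+2,\qquad\Lambda_{j-1}=(L_j+1)/\kappa,
\]
and put $B=\Lambda_0$. Given points $z_1,\dots,z_j$, let $E_j(I)$ be the sum over the steps $n\to n+1$ of $I$ of
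\[
e_n+\sum_{i\le j}\bigl|\,\norm{x_{n+1}-z_i}-\norm{x_n-z_i}\,\bigr| .
\]
Suppose that the statement fails, and let $I_0=[0,N]$. For $j=1,\dots,M$ we construct a point $z_j$ and intervals $I_{j-1}\supseteq J_j\supseteq I_j$ such that, with $D_j=\diam(J_j)>0$:
\begin{enumerate}
\item[(i)] $E_{j-1}(J_j)\le\kappa D_j$;
\item[(ii)] $z_j$ is within $2\kappa D_j$ of the last point of $J_j$, and at distance at least $10\kappa D_j$ from $x_n$ for all $n\in I_j$;
\item[(iii)] $\Var(I_j)>\Lambda_j(\diam(I_j)+E_j(I_j))$.
\end{enumerate}
Condition (iii) holds for $j=0$ by assumption. Assume it for $j-1$, and let $L=L_j$.

\emph{Choice of $J_j$.} Starting from the right end of $I_{j-1}$, repeatedly cut off the shortest suffix $J$ with $\Var(J)>L\,\diam(J)$, for as long as there is one. The proper suffixes $J'$ of such a $J$ satisfy $\Var(J')\le L\,\diam(J')$, so $\Var(J)\le(L+1)\diam(J)$. What remains at the end has variation at most $L\,\diam(I_{j-1})$. Hence
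\[
\Var(I_{j-1})\le(L+1)\sum_J\diam(J)+L\,\diam(I_{j-1}).
\]
With (iii) for $j-1$ this gives $E_{j-1}(I_{j-1})<\kappa\sum_J\diam(J)$. So one of the intervals $J$ satisfies (i), and we call it $J_j$. Renumber it as $[0,T]$ and write $D=D_j$. Note that $T>L\ge K$.

\emph{Choice of $z_j$.} The exact orbit $y_n=F^nx_0$ satisfies $\norm{y_n-x_n}\le\kappa D$ on $[0,T]$, so it has diameter at most $2D$ there. Apply Lemmas~\ref{lem:exact}(a) and~\ref{lem:fix} to $y_T$, with $h=\lfloor T/K\rfloor\ge T/(2K)$ and $R=\kappa D/4$. We obtain $z_j$ with
\[
\norm{z_j-y_T}\le\kappa D,\qquad\norm{Fz_j-z_j}\le2K\kappa D/T .
\]
In particular $\norm{z_j-x_T}\le2\kappa D$. The step $n\to n+1$ increases the distance to $z_j$ by at most $e_n+2K\kappa D/T$, so the increases on $[0,T]$ sum to at most $KD$. The net change of this distance is at most $D$, so its total variation is at most $(2K+1)D$. Therefore
\begin{equation}\label{eq:budget}
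\diam(J_j)+E_j(J_j)\le(2K+3)D .
\end{equation}

\emph{Choice of $I_j$.} Let $t\le T$ be the first index with $\norm{x_t-z_j}<10\kappa D$. Then $\norm{y_t-y_T}\le12\kappa D$, and Lemma~\ref{lem:exact}(b) gives $\diam([t,T])\le(12C+2)\kappa D\le D/2$. So $[t,T]$ is a proper suffix of $J_j$, and $\Var([t,T])\le LD/2$. The interval $I_j=[0,t-1]$ satisfies (ii), and
\[
\Var(I_j)>LD-LD/2-D=(2K+3)\Lambda_jD .
\]
With~\eqref{eq:budget} this proves (iii).

\emph{Contradiction.} Colour each pair $a<b$ by a coordinate $q$ and a sign $s$ such that $s(z_b(q)-z_a(q))=\norm{z_b-z_a}$. To each $b$ associate the set of colours of the pairs $(a,b)$ with $a<b$. Since $M>2^{2d}$, two indices $b<c$ receive the same set. So some pair $(a,b)$ has the colour of $(b,c)$, and then
\[
\norm{z_a-z_c}\ge\norm{z_a-z_b}+\norm{z_b-z_c}.
\]
On the other hand $J_c\subseteq I_b\subseteq J_b$ and $D_c\le D_b$. By (ii), $\norm{z_b-z_c}\ge8\kappa D_b$. Both $z_b$ and $z_c$ are within $2\kappa D_b$ of points of $J_b$, and by (i) the distance to $z_a$ varies by at most $\kappa D_b$ on $J_b$. Hence $\norm{z_a-z_c}\le\norm{z_a-z_b}+5\kappa D_b$, a contradiction. \qed
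\end{proof}

\section{Eventual Synchronization}\label{sec:event}

We return to a game $\G$ with Shapley operator $\Psi$, and fix a bound $\omega\in(0,1]$ on the mesh. We define certificates for upper bounds on costs, and then show that certificates of bounded depth are almost optimal.

\subsection{Certificates}

A \emph{stage} is a map $x\mapsto\sum_i\lambda_ig_i+\Psi(x)$ with $\lambda_i\ge0$ and $\sum_i\lambda_i\le\omega$. Its \emph{weight} is $\sum_i\lambda_i$. A \emph{penalty} of weight $w\ge0$ is the map $x\mapsto x+w$. A \emph{word} is a finite composition of stages and penalties, and its weight is the sum of their weights. Words are monotone and commute with the addition of constants. We write $x\to_wy$ if $\pi(x)\le y$ for some word $\pi$ of weight at least $w$.

A \emph{bend} is a concave function $\phi:\R\to\R$ whose slopes are all at least $1$.

\begin{lemma}\label{lem:words}
(a) If $x\to_wy$ and $\phi$ is a bend, then $\phi(x)\to_w\phi(y)$.

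\noindent(b) If $0\to_1y$, then $\mu_0\cdot y\ge1-\val_\omega$.
\end{lemma}

\begin{proof}
(a) Fix $q$ and let $v=\Psi(x)(q)$. By concavity there is $s\ge1$ with $\phi(u)\le\phi(v)+s(u-v)$ for all $u$. Hence $\Psi(\phi(x))(q)\le\phi(v)+s(\Psi(x)(q)-v)=\phi(v)$. Moreover $\phi(u)+c\le\phi(u+c)$ for $c\ge0$. So $\pi(\phi(x))\le\phi(\pi(x))$ holds for stages and penalties, and by monotonicity for all words.

(b) Lowering weights lowers the output, so we may assume that the word has weight exactly $1$. Penalties commute with stages, so we may apply them first. They map $0$ to the constant vector $w$, where $w$ is their total weight. Replace them by stages of total weight $w$, which map $0$ to a vector at most $w$. The resulting word computes~\eqref{eq:backward} for an evaluation of mesh at most $\omega$. \qed
\end{proof}

We define sets $\Cert_K$ of triples $(x,w,y)\in\R^Q\times\R_{\ge0}\times\R^Q$, and call $K$ the \emph{depth}. The set $\Cert_0$ consists of the triples with $\pi(x)\le y$ for some $\pi$ of weight $w$ that is a penalty or a composition of $p$ stages. The set $\Cert_{K+1}$ consists of the triples produced by one of four rules.
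\begin{description}
\item[Weaken.] From $(x,w,y)\in\Cert_K$ produce $(x',w,y')$, if $x'\le x+c$ and $y'\ge y+c$ for some real $c$.
\item[Compose.] From $(x,w,y),(y,w',z)\in\Cert_K$ produce $(x,w+w',z)$.
\item[Bend.] From $(x,w,y)\in\Cert_K$ and a bend $\phi$ produce $(\phi(x),w,\phi(y))$.
\item[Repeat.] Let $n\ge0$ be real and $\Delta\in\R^Q$. If $(x+s\Delta,\,w,\,x+(s+1)\Delta)\in\Cert_K$ for all real $s\in[0,n]$, produce $(x,\,nw,\,x+n\Delta+\norm\Delta)$.
\end{description}
By Weaken, $\Cert_K\subseteq\Cert_{K+1}$. We often use Weaken in the following form:
\begin{equation}\label{eq:round}
(x,w,y)\in\Cert_K\ \Longrightarrow\ (x',\,w,\,y'+\norm{x-x'}+\norm{y-y'})\in\Cert_{K+1}.
\end{equation}

\begin{lemma}\label{lem:sound}
If $(x,w,y)\in\Cert_K$, then $x\to_wy$. From $K$, $d$, $|\Act|$ and $m$ one can compute a first-order formula over the reals that defines $\Cert_K$, with $\delta$, $h_1,\dots,h_m$ and $\omega$ as parameters.
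\end{lemma}

\begin{proof}
Weaken and Compose are clearly sound, and Bend is sound by Lemma~\ref{lem:words}(a). For Repeat, use the premise for $s=0,1,\dots,\lceil n\rceil-1$. This gives a word of weight at least $nw$ that takes $x$ to a vector at most $x+\lceil n\rceil\Delta\le x+n\Delta+\norm\Delta$.

The graph of $\Psi$ is first-order definable. The only other point to check is the quantifier over bends. A bend with prescribed values at $2d$ points exists exactly when equal points have equal values, and the slopes between consecutive distinct points are nonincreasing and at least $1$. \qed
\end{proof}

\subsection{Gluing certificates}

Fix an evaluation $\theta$ of mesh at most $\omega$. Since $\Psi(0)=0$, we may pad the computation~\eqref{eq:backward} with initial stages of weight $0$, and then group its stages $p$ at a time. This gives vectors $x_0=0,x_1,\dots,x_N$ and weights $w_n$ such that
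\begin{equation}\label{eq:traj}
(x_n,w_n,x_{n+1})\in\Cert_0,\qquad\sum_nw_n=1,\qquad\mu_0\cdot x_N=1-v_\theta .
\end{equation}
For $I=[a,b]$, let $w(I)=\sum_{a\le n<b}w_n$, and call $S(I)=w(I)+\Var(I)$ the \emph{size} of $I$. We have $0\le x_n\le1$ and $\norm{x_{n+1}-Fx_n}\le w_n$, so Theorem~\ref{thm:length} gives
\begin{equation}\label{eq:size}
S([0,N])\le1+2B .
\end{equation}

We will certify the displacement $x_b-x_a$ from a slightly bent copy of $x_a$. The bending provides the slack that later lets us reuse a certificate at nearby vectors. A finite measure $\nu$ on $\R$ with bounded support defines the bend
\[
\phi_\nu(u)=u+\int\min(u,t)\,d\nu(t),
\]
whose slope to the right of $u$ is $1+\nu((u,\infty))$. Moving a mass $\lambda$ of $\nu$ by a distance at most $h$ changes $\phi_\nu$ by at most $\lambda h$ everywhere. For a vector $x$ and $0<\eta\le1/d$, let $\nu_{x,\eta}$ place mass $\eta$ at $x(q)$ for each $q\in Q$. Write $\phi_{x,\eta}$ for the corresponding bend, and let $x^\eta=\phi_{x,\eta}(x)$. Explicitly,
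\[
x^\eta(q)=x(q)+\eta\sum_{q'}\min(x(q),x(q')).
\]
The map $x\mapsto x^\eta$ is $2$-Lipschitz, and for all vectors $y$,
\begin{equation}\label{eq:almostid}
\norm{\phi_{x,\eta}(y)-(x^\eta+y-x)}\le d\eta\norm{y-x}.
\end{equation}

An interval $I=[a,b]$ is \emph{$\eta$-certified with error $e\ge0$ at depth $K$} if
\[
(x_a^\eta,\ w(I),\ x_a^\eta+x_b-x_a+e)\in\Cert_K .
\]
There are two basic cases.
\begin{itemize}
\item[(A)] Every interval $I$ is $\eta$-certified with error $S(I)$ at depth $0$, by a penalty.
\item[(B)] A single step $I$ is $\eta$-certified with error $d\eta S(I)$ at depth $2$, by Bend, \eqref{eq:almostid} and Weaken.
\end{itemize}
From now on, $O(\cdot)$ hides computable constants that depend only on $d$. The important feature of the next lemma is that the bending of each piece costs only its \emph{square}.

\begin{lemma}\label{lem:glue}
Let $\eta\le1/d$, and let $I$, of size $S$, be cut into $I_1,\dots,I_r$. Suppose that each $I_i$ is $\eta_i$-certified with error $e_i$ at depth $K$, where $\eta_i\le\eta/4$. Then $I$ is $\eta$-certified at depth $K+r+3$ with error
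\[
O\Bigl(\sum_ie_i+\eta S+\frac S\eta\sum_i\eta_i^2\Bigr).
\]
\end{lemma}

\begin{proof}
By (A) we may assume $S>0$. Let $x$ be the first vector of $I$. Let $\nu$ be the sum over $q\in Q$ of the uniform measures of mass $\eta$ on $[x(q)-2S,\,x(q)+2S]$. Its total mass is at most $1$, and $\phi_\nu$ is everywhere within $2d\eta S$ of $\phi_{x,\eta}$.

Consider a piece $I_i$, with first vector $y$ and last vector $y'$, and let $h=4S\eta_i/\eta\le S$. Since $\norm{y-x}\le S$, the $q$-th summand of $\nu$ gives mass $2\eta_i$ to $[y(q)-h,\,y(q)+h]$. For each $q$, move this mass to the point $y(q)$. The resulting measure $\nu_i$ satisfies $\nu_i\ge\nu_{y,2\eta_i}$, and $\phi_{\nu_i}$ is everywhere within $2d\eta_ih=8d\eta_i^2S/\eta$ of $\phi_\nu$.

We check that $\psi=\phi_{\nu_i}\circ\phi_{y,\eta_i}^{-1}$ is a bend. Its slopes are the ratios
\[
\frac{1+\nu_i((u,\infty))}{1+\nu_{y,\eta_i}((u,\infty))}\in[1,2].
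\]
The numerator is nonincreasing in $u$. The denominator changes only at entries of $y$, and where it drops by $t$ the numerator drops by at least $2t$. As the ratio is at most $2$, it does not increase there. So $\psi$ is concave.

By \eqref{eq:almostid}, the certificate of $I_i$ weakens to one from $\phi_{y,\eta_i}(y)$ to $\phi_{y,\eta_i}(y')+e_i+d\eta_iS(I_i)$. Bend it by $\psi$, whose slopes are at most $2$, and apply~\eqref{eq:round}. We obtain
\[
(\phi_\nu(y),\ w(I_i),\ \phi_\nu(y')+e_i'),\qquad e_i'=2e_i+2d\eta_iS(I_i)+16d\eta_i^2S/\eta .
\]
In this last weakening we may also add $e'_1+\dots+e'_{i-1}$ to both vectors, so that the $r$ triples can be composed. Finally, replace $\phi_\nu$ by $\phi_{x,\eta}$ using \eqref{eq:round} and~\eqref{eq:almostid}, at a further cost $O(\eta S)$. \qed
\end{proof}

\subsection{Certificates of bounded depth}

An interval $I=[a,b]$ is \emph{$(k,\eta)$-separated} if $Q$ can be partitioned into nonempty classes $C_1,\dots,C_k$ such that
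\[
x_a(q')-x_a(q)\ge\eta^{-3/2}S(I)\qquad\text{for all }j<k,\ q\in C_j,\ q'\in C_{j+1}.
\]
Every interval is $(1,\eta)$-separated, and none is $(d+1,\eta)$-separated. Below, $\eta$ is \emph{small} if it is a positive rational less than a computable threshold that depends only on $d$. A depth is \emph{bounded} if it is at most a computable function of $d$ and $\eta$. In particular, neither notion depends on $\delta$, $f$, $\omega$ or $\theta$.

\begin{lemma}\label{lem:main}
For $1\le k\le d+1$ and small $\eta$, every $(k,\eta)$-separated interval $I$ is $\eta$-certified with error $O(\eta S(I))$ at bounded depth.
\end{lemma}

The proof cuts $I$ into blocks. Inside a block some class splits, so induction applies. At the ends of a block each class has almost a single value, so the block acts as a translation of $k$ numbers. These translations can be reordered, and by Carath\'eodory's theorem a bounded number of them, suitably repeated, have the same total effect.

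\begin{proof}
We use downward induction on $k$. The case $k=d+1$ is vacuous. Let $k\le d$, and let $I=[a,b]$ be $(k,\eta)$-separated with classes $C_1,\dots,C_k$. By (A) we may assume $S=S(I)>0$. Entries move by at most $S$ during $I$, so consecutive classes stay at distance at least $\frac12\eta^{-3/2}S\ge S$.

Let $\spread(t)$ be the largest difference between two entries of $x_t$ in the same class. Put $t_0=a$. While $t_i<b$, let $t_{i+1}$ be the least $t\in(t_i,b]$ with
\[
\spread(t)\le\eta\,S([t_i,t]),
\]
or let $t_{i+1}=b$ if there is no such $t$. This cuts $I$ into \emph{blocks} $J_i=[t_i,t_{i+1}]$ for $0\le i<r$, and
\begin{equation}\label{eq:spread}
\sum_{0<i<r}\spread(t_i)\le\eta S .
\end{equation}

\smallskip\noindent\emph{Step 1: each block $J_i$ is $\eta^2$-certified with error $O(\eta S(J_i))$ at bounded depth.}

Let $s=S(J_i)$, which we may assume positive, and let $\xi=\eta^{10}$. Let $t^*$ be the last index of $J_i$ with $S([t_i,t^*])\le\eta s$. We $\xi$-certify $[t_i,t^*]$ by (A), with error at most $\eta s$, and $[t^*,t^*+1]$ by (B).

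For $t^*<t<t_{i+1}$, the choice of $t_{i+1}$ gives $\spread(t)>\eta S([t_i,t])>\eta^2s$. So some class can be split in two parts whose entries in $x_t$ differ by at least $\eta^2s/d$. Consequently every interval that starts at $t$ and has size at most $\eta^{17}s/d$ is $(k+1,\xi)$-separated.

Cut $[t^*+1,t_{i+1}]$ greedily into longest pieces of size at most $\eta^{17}s/d$, taking a single step as a piece whenever that step alone is larger. Any two consecutive pieces together exceed this size, so there are $O(\eta^{-17})$ pieces. By the induction hypothesis or by (B), each is $\xi$-certified at bounded depth, with error $O(\xi)$ times its size. Lemma~\ref{lem:glue}, applied with $\eta^2$ in place of $\eta$, certifies $J_i$ with error
\[
O\bigl(\eta s+\xi s+\eta^2s+\eta^{-2}\eta^{-17}\xi^2s\bigr)=O(\eta s).
\]

If $r\le2$, the lemma now follows from Lemma~\ref{lem:glue}. So assume $r\ge3$, and call $J_i$ \emph{inner} if $0<i<r-1$.

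\smallskip\noindent\emph{Step 2: inner blocks can be used anywhere nearby.}

Call a vector \emph{flat} if it is constant on each class. For flat $u$, let $\gap_j(u)$ be its value on $C_{j+1}$ minus its value on $C_j$. Let $z_i$ be the flat vector obtained from $x_{t_i}$ by taking the minimum on each class, and let $\Delta_i=z_{i+1}-z_i$. Then
\[
\norm{z_i-x_{t_i}}\le\spread(t_i),\qquad\norm{\Delta_i}\le S(J_i),\qquad\norm{z_i-z_1}\le S .
\]
Put $\tilde z_i=z_i^{\eta^2}$. By Step~1 and~\eqref{eq:round}, for each inner block the triple
\begin{equation}\label{eq:flat}
(\tilde z_i,\ w(J_i),\ \tilde z_i+\Delta_i+e_i)
\end{equation}
has bounded depth, where $0\le e_i=O(\eta S(J_i)+\spread(t_i)+\spread(t_{i+1}))$. By~\eqref{eq:spread}, the sum of the $e_i$ over the inner blocks is $O(\eta S)$.

Let $u_0=z_1^{\eta/4}$, and let $u$ be any flat vector with $\norm{u-u_0}\le3S$. Put $n_j=|C_{j+1}\cup\dots\cup C_k|$. For a flat vector $z$ with positive gaps, $z^\lambda$ is flat and $\gap_j(z^\lambda)=(1+\lambda n_j)\gap_j(z)$. Since $\gap_j(z_1)\ge\frac12\eta^{-3/2}S$, we get
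\[
\rho_j:=\frac{\gap_j(u)}{\gap_j(\tilde z_i)}
=\frac{(1+\eta n_j/4)\,\gap_j(z_1)+O(S)}{(1+\eta^2n_j)\,(\gap_j(z_1)+O(S))}
=1+\frac{\eta n_j}4+O(\eta^{3/2}).
\]
We have $d>n_1>\dots>n_{k-1}\ge1$, so for small $\eta$,
\[
1+d\eta>\rho_1>\dots>\rho_{k-1}>1 .
\]
Let $\psi$ be the piecewise linear function that maps $\tilde z_i$ to $u$, with slope $\rho_j$ on the $j$-th gap, slope $1+d\eta$ below the first class and slope $1$ above the last. It is a bend, and $\psi-\mathrm{id}$ is $d\eta$-Lipschitz. Bend~\eqref{eq:flat} by $\psi$ and weaken. This shows that
\begin{equation}\label{eq:move}
(u,\ w(J_i),\ u+\Gamma_i),\qquad\text{where }\ \Gamma_i=\Delta_i+e_i+d\eta(\norm{\Delta_i}+e_i),
\end{equation}
has bounded depth for every flat $u$ within $3S$ of $u_0$. The vector $\Gamma_i$ is flat and does not depend on $u$. Summing over the inner blocks,
\begin{equation}\label{eq:sums}
\sum_i\norm{\Gamma_i}\le2S,\qquad\sum_i\Gamma_i\le z_{r-1}-z_1+O(\eta S).
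\end{equation}

\smallskip\noindent\emph{Step 3: a bounded number of inner blocks is enough.}

Call an inner block \emph{long} if $\norm{\Gamma_i}>\eta S$, and \emph{short} otherwise. There are at most $2/\eta$ long blocks. The triples $(\Gamma_i,w(J_i),\norm{\Gamma_i})$ lie in a space of dimension $k+2$. By Carath\'eodory's theorem for cones, there are a set $P$ of at most $k+2$ short blocks and reals $\lambda_i\ge0$ such that
\[
\sum_{i\text{ short}}(\Gamma_i,w(J_i),\norm{\Gamma_i})=\sum_{i\in P}\lambda_i\,(\Gamma_i,w(J_i),\norm{\Gamma_i}).
\]
Starting from $u_0$, apply~\eqref{eq:move} once for each long block. Then, for each $i\in P$ in turn, apply Repeat to~\eqref{eq:move} with $n=\lambda_i$. Each Repeat adds an extra constant $\norm{\Gamma_i}\le\eta S$. All vectors at which \eqref{eq:move} is used are flat, and lie within $2S+(k+2)\eta S\le3S$ of $u_0$. So all these applications are valid.

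Let $J=[t_1,t_{r-1}]$. Composing and using~\eqref{eq:sums}, we obtain at bounded depth
\[
(u_0,\ w(J),\ u_0+z_{r-1}-z_1+O(\eta S)).
\]
By \eqref{eq:spread} and~\eqref{eq:round}, we may replace $z_1$ and $z_{r-1}$ by $x_{t_1}$ and $x_{t_{r-1}}$, and $u_0$ by $x_{t_1}^{\eta/4}$, at a cost $O(\eta S)$. Thus $J$ is $(\eta/4)$-certified with error $O(\eta S)$ at bounded depth. Gluing $J_0$, $J$ and $J_{r-1}$ by Lemma~\ref{lem:glue} certifies $I$ with error $O(\eta S)$. \qed
\end{proof}

\subsection{Computing the value}

Let $V_K(\omega)=\inf\{\mu_0\cdot y\mid(0,1,y)\in\Cert_K\}$.

\begin{lemma}\label{lem:approx}
From $d$ and a rational $\epsilon>0$ one can compute $K$ such that, for all games with $d$ states, all $\mu_0$ and $f$, and all $\omega\in(0,1]$,
\[
1-\val_\omega\le V_K(\omega)\le1-\val_\omega+\epsilon .
\]
\end{lemma}

\begin{proof}
The first inequality holds for every $K$, by Lemmas~\ref{lem:words}(b) and~\ref{lem:sound}. For the second, take any evaluation $\theta$ of mesh at most $\omega$, and apply Lemma~\ref{lem:main} with $k=1$ to the whole sequence~\eqref{eq:traj}. Since $0^\eta=0$, and by~\eqref{eq:size}, the triple $(0,\,1,\,x_N+O(\eta(1+2B)))$ has bounded depth. Choose $\eta$ so that this error is at most $\epsilon$, and let $K$ be the bound on the depth. Then $V_K(\omega)\le1-v_\theta+\epsilon$, and $K$ does not depend on $\theta$. \qed
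\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For eventual synchronization in concurrent stochastic games:
\begin{enumerate}
\item (Value). Given $\G$, $\mu_0$, $f$ and a rational $\epsilon>0$, one can compute a rational within $\epsilon$ of $\val$. The same holds for $\val_\omega$, for every given rational $\omega\in[0,1]$. For fixed $|Q|$, $|\Act|$, $m$ and $\epsilon$, the computation takes polynomial time.
\item (Strategies). One can compute a horizon $N$ and a strategy $\alpha$, depending only on the step and the current state, such that for every $\beta$ there is $n\le N$ with $f(\G^{\alpha,\beta}_n)\ge\val-\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Take $K$ from Lemma~\ref{lem:approx} for $\epsilon/2$. By Lemma~\ref{lem:sound}, the conditions $V_K(\omega)\le t$ and $\sup_{0<\omega\le1}V_K(\omega)\le t$ are first-order formulas over the reals, hence decidable~\cite{Tar51}. Bisection on $t$ approximates these two numbers. They are within $\epsilon/2$ of $1-\val_\omega$ and $1-\val_0$ respectively, and $\val=\val_1$ by Lemma~\ref{lem:minimax}. When $|Q|$, $|\Act|$, $m$ and $\epsilon$ are fixed, so are the formulas. After eliminating their quantifiers once, it remains to evaluate a fixed number of fixed polynomials at rational points.

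2. Compute a rational $t$ within $\epsilon/3$ of $\val$. Enumerate the rational evaluations $\theta$, computing the algebraic number $v_\theta$ by~\eqref{eq:backward}, until $v_\theta>t-2\epsilon/3$. The search ends because $v_\theta$ is continuous in the weights. Let $N$ be the last step in the support of $\theta$, and let $\alpha$ be the optimal strategy given by backward induction. Against every $\beta$, a weighted average of the numbers $f(\G^{\alpha,\beta}_n)$ with $n\le N$ is at least $v_\theta>\val-\epsilon$. \qed
\end{proof}

The case $\omega=0$ has a consequence for the classical model, in which each round has a payoff that depends on the state and on both actions. For a probability distribution $\theta$ on the rounds, let $v_\theta$ be the value of the game whose payoff is the $\theta$-weighted sum of these payoffs. In general $v_\theta$ has no limit as $\max_n\theta(n)\to0$~\cite{Zil16}.

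\begin{corollary}\label{cor}
For every finite zero-sum stochastic game with rational data, the numbers $\limsup v_\theta$ and $\liminf v_\theta$, taken as $\max_n\theta(n)\to0$, are computable to any precision.
\end{corollary}

\begin{proof}
Rescale the payoffs to $[0,1]$. Since $v_\theta$ is $1$-Lipschitz in $\theta$ for the $\ell_1$ norm, it is enough to consider finitely supported $\theta$. Let the state record the payoff of the previous round, and take $m=1$ with $h_1$ equal to the recorded payoff. This shifts the weights by one step and adds an initial step, whose weight vanishes in the limit. So the upper limit is $\val_0$. For the lower limit, exchange the players. \qed
\end{proof}

\paragraph{Remark.}
The choice of $\theta$ resembles the choice of a word for a probabilistic automaton, whose value cannot be approximated~\cite{MHC03}. The difference lies in Theorem~\ref{thm:length}. Here a single nonexpansive map is iterated and the total perturbation is at most $1$, so the value vector travels a bounded distance. The letters of an automaton are different maps, and no such bound holds.

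\paragraph{Remark.}
By Theorem~\ref{thm:main}, the games with $\val<1$ can be recursively enumerated, and for each of them one can compute a positive lower bound on $1-\val$. We leave open whether $\val=1$ is decidable for concurrent games.

\end{document}
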